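\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The failure of Artin approximation for Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

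\begin{document}

\begin{abstract}
We show that Artin approximation and Borel's lemma both fail for Poisson
structures. There is an entire Poisson structure with a finite jet that no
algebraic one attains, a smooth one with a jet that no analytic one attains, and
a formal one with a jet that no smooth one attains. Whether a jet extends to a
Poisson structure at all is undecidable, even in fixed dimension and order. These
results follow from a universality theorem, which encodes any system of
polynomial partial differential equations in the Jacobi identity.
\end{abstract}

\maketitle

\section{Introduction}

Artin's theorems say that a formal solution of a system of polynomial equations
agrees to any prescribed order with a convergent solution, and even with an
algebraic one \cite{artin68,artin69}. Over the reals it is also the Taylor series
of a smooth solution \cite{tougeron}. Finite jets therefore cannot tell these four
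kinds of solution apart. We ask whether the same holds for the Jacobi identity.

\begin{definition}
Let \(K=\R\) or \(\C\). By a \textbf{class} \(\cO\) we mean one of the following
kinds of germ at the origin: algebraic (Nash) power series, convergent power
series, smooth germs (for \(K=\R\)), or formal power series. A \textbf{Poisson
structure} of class \(\cO\) on \(K^N\) is a bivector field \(\pi\) with
coefficients in \(\cO\) whose bracket \(\{f,g\}=\pi(df,dg)\) satisfies the Jacobi
identity.
\end{definition}

\begin{definition}
A \(k\)-jet of bivector field is \textbf{realizable} in \(\cO\) if it is the
\(k\)-jet of a Poisson structure of class \(\cO\).
\end{definition}

The approximation problem asks whether the four classes realize the same jets.
The Borel problem asks whether every real formal Poisson structure is the Taylor
series of a smooth one. Both have positive answers in dimension two, where the
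Jacobi identity is vacuous. They also have positive answers for structures with a
polynomial formal normal form, since one can truncate or smooth the normalizing
map. By Weinstein \cite{weinstein}, this covers zeros with semisimple linear part.
In that case Conn proves analytic linearization, and smooth linearization for
compact type \cite{conn84,conn85}. See \cite{dufour-zung} for the general theory
of normal forms.

In the other direction, there are analytic hypersurface germs \cite{whitney} and
foliation germs \cite{genzmer-teyssier} which are not isomorphic to algebraic
ones. The jets of their defining function or vector field are nevertheless
algebraic, so they do not obstruct approximation. For general differential
equations approximation does fail, and formal solvability is undecidable; see
Adler \cite{adler} and Denef--Lipshitz \cite{denef-lipshitz}. Those results
concern equations chosen for the purpose. To our knowledge, neither problem has
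been answered for the Jacobi identity. We answer both in the negative.

\begin{theorem}[=Theorem \ref{separation}]\label{intro-separation}
For suitable \(N\) and \(k\), each of the following exists.
\begin{itemize}
\item[(a)] An entire Poisson structure on \(\C^N\) whose \(k\)-jet is not
realizable by algebraic power series.
\item[(b)] A smooth Poisson structure on \(\R^N\) whose \(k\)-jet is not
realizable by convergent power series.
\item[(c)] A formal Poisson structure on \(\R^N\) whose \(k\)-jet is not
realizable by smooth germs.
\end{itemize}
\end{theorem}

Realizability does not depend on coordinates. Thus the structure in (b) has no
convergent normal form of any kind, and the one in (c) shows that Borel's lemma
fails already at a finite order. Artin also proves a strong approximation theorem,
in which a solution up to sufficiently high order replaces the formal solution
\cite{artin69}. This fails too.

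\begin{theorem}[=Theorem \ref{undecidable}]
For suitable \(N\) and \(k\), each of the following holds.
\begin{itemize}
\item[(a)] There are bivector fields on \(K^N\) satisfying the Jacobi identity to
arbitrarily high order whose \(k\)-jets are not formally realizable.
\item[(b)] No algorithm decides whether a \(k\)-jet on \(K^N\) with rational
coefficients is formally realizable. The same is true of convergent and of smooth
realizability.
\end{itemize}
\end{theorem}

Both theorems come from a universality statement in the spirit of Mn\"ev
\cite{mnev} and Vakil \cite{vakil}.

\begin{theorem}[=Theorem \ref{universality}]
Let \(\Sigma\) be a finite system of polynomial partial differential equations
over \(\Q\), for a tuple \(f\) of functions of \(x_1,\dots,x_m\). There are
integers \(N,k_0\) and a bivector field \(\pi_f\) on \(K^N\), whose coefficients
are polynomials over \(\Q\) in the coordinates and the derivatives of \(f\), with
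the following properties.
\begin{itemize}
\item[(a)] If \(f\) solves \(\Sigma\), then \(\pi_f\) is Poisson.
\item[(b)] Let \(f\) be any tuple of formal series and let \(r\geq1\). If the
\((r+k_0)\)-jet of \(\pi_f\) is realizable in a class \(\cO\), then \(\Sigma\) has
a solution of class \(\cO\) which agrees with \(f\) to order \(r\).
\end{itemize}
\end{theorem}

As in \cite{mnev}, we express arithmetic by von Staudt's configurations of points
and lines. We express derivatives by requiring a moving point to be tangent to a
line. In Section 2 we build a graded bracket whose Jacobi identity imposes these
incidences and tangencies. In Section 4 we show that any Poisson structure with
the same jet gives rise to a graded one of the same class.

\begin{remark}
Our dimensions \(N\) are large. We do not settle the case \(N=3\), where Poisson
structures are the same as integrable one-forms. Our results also concern jets
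only. A related question, on uniform approximation of holomorphic foliations by
Nash foliations, is raised by Demailly and Gaussier \cite{demailly-gaussier}.
\end{remark}

\subsection*{Notation and conventions}
\begin{itemize}
\item \(\cO_n\) is the ring of germs of class \(\cO\) in \(n\) variables. Every
class is closed under differentiation, composition, and the implicit function
theorem.
\item Two objects agree to order \(k\) if they have the same \(k\)-jet at the
origin. A germ is flat if its Taylor series is zero. Only the smooth class has
non-zero flat germs.
\item The coordinates on \(K^N\) are \(s=(h,x_1,\dots,x_m)\), with \(m\geq1\), and
further variables denoted collectively by \(y\). We write
\(\partial_l=\partial/\partial x_l\).
\item The letters \(i\) and \(j\) index points and lines respectively, and
\(\alpha,\beta\) index either.
\item \([-,-]\) is the Schouten bracket, and a dot is the standard pairing of
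triples.
\end{itemize}

\section{Structure Theory of Graded Brackets}

\begin{definition}
A \textbf{configuration} consists of disjoint non-empty finite sets \(P\) (points)
and \(L\) (lines), a set of incidences \(I\subseteq P\times L\) projecting onto
both factors, and sets of tangencies \(T_1,\dots,T_m\subseteq I\).
\end{definition}

Fix a configuration. The variables \(y\) are
\[
u=(u_1,u_2,u_3),\quad z,\quad p_\alpha,w_\alpha,c_\alpha\ \ (\alpha\in P\cup L),
\quad n_{ij}\ \ ((i,j)\in I),\quad b_l,d_l\ \ (1\leq l\leq m).
\]
Let \(\nu\) be the product of all the \(n_{ij}\), and let \(\mu_\alpha\neq1\) be
the product of those having \(\alpha\) as an index. Set
\[
t_\alpha=\frac{c_\alpha w_\alpha}{\mu_\alpha},\qquad
q_i=\frac{\nu}{\mu_i},\qquad q_j=1,\qquad
M_l=\frac{b_l\,\nu^2}{\prod_{(i,j)\in T_l}n_{ij}}.
\]
No \(t_\alpha\) is a polynomial, while every \(M_lt_\alpha\) is. The configuration
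is recorded by the following divisibilities:
\begin{equation}\label{eq-divisibility}
\begin{aligned}
q_it_j\text{ is a polynomial}&\iff(i,j)\notin I,\\
M_lt_it_j\text{ is a polynomial}&\iff(i,j)\notin T_l.
\end{aligned}
\end{equation}

Let \(\Lambda\) be the free Abelian group with basis
\(\theta_P,\theta_L,[c_\alpha],[n_{ij}],[b_l]\). Write \(\theta_i=\theta_P\) and
\(\theta_j=\theta_L\). We grade the remaining variables by
\begin{gather*}
[u_1]=[u_2]=[u_3]=\theta_L,\qquad [z]=\theta_P+\theta_L,\qquad [d_l]=[M_l],\\
[w_\alpha]=\theta_\alpha+[\mu_\alpha]-[c_\alpha],\qquad
[p_\alpha]=[q_\alpha]+[c_\alpha]-\theta_\alpha,
\end{gather*}
so that \([t_\alpha]=\theta_\alpha\). Functions of \(s\) have degree zero.

\begin{lemma}\label{weights}
There is a homomorphism \(|\cdot|:\Lambda\to\Z\), called the weight, which is
positive on every variable \(y\) and has the following property. If two monomials
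in \(y\) have equal weight and one of them has at most two factors, then they have
the same degree in \(\Lambda\).
\end{lemma}
\begin{proof}
Giving weight one to \(\theta_P,\theta_L,[b_l]\) and weight two to
\([c_\alpha],[n_{ij}]\) defines a functional which is positive on the variables.
For functionals in a small neighborhood of this one, the monomials in the
statement have a bounded number of factors. So we need only avoid finitely many
hyperplanes. Choose a rational functional doing so, and clear denominators.
\end{proof}

Let \(E=\sum_y|y|\,y\,\partial_y\). A polyvector field \(T\) has weight \(\lambda\)
if \([E,T]=\lambda T\). By Lemma \ref{weights}, a bivector of weight zero is
polynomial in \(y\), and its bracket respects the \(\Lambda\)-grading. Let
\(k_0\geq2\) bound the degrees in \(y\) of the coefficients of such bivectors.

Given vectors \(v_i,\varphi_j\in\cO_m^3\) depending on \(x\), we define a bivector
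of weight zero by
\begin{equation}\label{eq-model}
\begin{aligned}
\{h,y\}&=|y|\,y,\qquad \{p_\alpha,w_\alpha\}=q_\alpha\mu_\alpha,\qquad
\{d_l,x_l\}=M_l,\\
\{p_j,u\}&=c_j\varphi_j,\qquad \{d_l,u\}=M_l\sum_jt_j\,\partial_l\varphi_j,\\
\{p_i,z\}&=q_ic_i\Big(v_i\cdot u-\sum_{j:\,(i,j)\notin I}(v_i\cdot\varphi_j)\,t_j\Big),\\
\{d_l,z\}&=M_l\sum_it_i\Big(\partial_lv_i\cdot u
-\sum_{j:\,(i,j)\notin T_l}(\partial_lv_i\cdot\varphi_j)\,t_j\Big).
\end{aligned}
\end{equation}
All other pairs of coordinates have bracket zero. By \eqref{eq-divisibility}, the
right-hand sides are polynomials in \(y\). They vanish at \(y=0\).

\begin{proposition}\label{model-poisson}
Suppose that \(v_i\cdot\varphi_j=0\) for \((i,j)\in I\), and that
\(\partial_lv_i\cdot\varphi_j=0\) for \((i,j)\in T_l\). Then \eqref{eq-model} is a
Poisson structure.
\end{proposition}
\begin{proof}
Work in \(\cO_m[h,y,\nu^{-1}]\), and let \(\widetilde\pi\) be the bivector obtained
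by letting the sums in \eqref{eq-model} run over all \(j\). Under our hypotheses
this changes nothing, so it suffices to show that \(\widetilde\pi\) is Poisson for
any \(v_i,\varphi_j\). Replace \(u,z\) by the homogeneous coordinates
\[
\widetilde u=u-\sum_jt_j\varphi_j,\qquad
\widetilde z=z-\sum_it_i\,v_i\cdot\widetilde u.
\]
Since \(\{p_\alpha,t_\alpha\}=q_\alpha c_\alpha\), these commute with every
coordinate except \(h\). Hence
\[
\widetilde\pi=\partial_h\wedge E+\pi_1,\qquad
\pi_1=\sum_\alpha q_\alpha\mu_\alpha\,\partial_{p_\alpha}\wedge\partial_{w_\alpha}
+\sum_lM_l\,\partial_{d_l}\wedge\partial_{x_l}.
\]
The coefficients of \(\pi_1\) involve only the variables \(n_{ij},b_l\), which
\(\pi_1\) does not differentiate. So \([\pi_1,\pi_1]=0\). The fields
\(\partial_h\) and \(E\) commute and preserve \(\pi_1\), which gives
\([\widetilde\pi,\widetilde\pi]=0\).
\end{proof}

We now show that the grading alone forces a converse. Let \(R\) be a commutative
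\(K\)-algebra, and suppose that \(R[y]\) carries any Poisson bracket respecting the
\(\Lambda\)-grading. We extract the following data:
\begin{itemize}
\item \(\varphi_j\in R^3\), the coefficient of \(c_j\) in \(\{p_j,u\}\);
\item \(v_i\in R^3\), the coefficient of \(q_ic_iu\) in \(\{p_i,z\}\);
\item derivations \(\xi_0,\dots,\xi_m\) of \(R\), where \(\xi_0(a)\) is the
coefficient of \(b_1\) in \(\{b_1,a\}\), and \(\xi_l(a)\) is the coefficient of
\(M_l\) in \(\{d_l,a\}\) for \(l\geq1\).
\end{itemize}

\begin{definition}
A derivation \(\xi\) of \(R\) \textbf{respects} a subset \(T\subseteq I\) if there
is a \(3\times3\) matrix \(A\) over \(R\) such that
\((\xi v_i+Av_i)\cdot\varphi_j=0\) for all \((i,j)\in T\).
\end{definition}

\begin{proposition}\label{converse}
In this situation:
\begin{itemize}
\item[(a)] \(v_i\cdot\varphi_j=0\) for all \((i,j)\in I\);
\item[(b)] \(\xi_l\) respects \(T_l\) for \(1\leq l\leq m\);
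\item[(c)] \(\xi_0\) respects \(I\), and so does \(\{a,-\}\) for every \(a\in R\).
\end{itemize}
\end{proposition}

\begin{proof}
Define the \emph{type} of a homogeneous element to be the pair of coefficients of
\(\theta_P,\theta_L\) in its degree. The \(p_\alpha\) have type \((-1,0)\) or
\((0,-1)\), and the types of the other variables have non-negative entries. Let
\(\fp\) be the ideal generated by the \(p_\alpha\). An element whose type has a
negative entry lies in \(\fp\), and it lies in \(\fp^2\) if the entries sum to
\(-2\). In particular \(\{p_\alpha,p_\beta\}\in\fp^2\). The derivations
\(V_\alpha=\{p_\alpha,-\}\) therefore descend to commuting derivations of
\[
B=R[y]/\fp=B_0[u,z,w],\qquad B_0=R[c,n,b,d].
\]
Here \(B_0\) is the part of type \((0,0)\). We use three facts to list the
monomials of a given degree in \(B\). A monomial in \(c,n,b\) is determined by its
degree. The variable \(d_l\) can occur only if the coefficient of \([b_l]\) is
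positive. The variable \(w_\alpha\) must occur if the coefficient of
\([c_\alpha]\) is negative.

It follows that \(V_\alpha\) kills \(B_0\) and the \(w_\beta\) with
\(\beta\neq\alpha\), and that
\begin{gather*}
V_\alpha w_\alpha=\kappa_\alpha q_\alpha\mu_\alpha,\qquad V_iu=0,\qquad
V_ju=c_j\varphi_j,\\
V_jz=0,\qquad V_iz=q_ic_i\Big(v_i\cdot u+\sum_j\lambda_{ij}t_j\Big),
\end{gather*}
with \(\kappa_\alpha,\lambda_{ij}\in R\). Indeed, the only candidates for terms of
\(V_jz\) are the \(c_jt_i\), which are not polynomials. If \((i,j)\in I\), then
\(\lambda_{ij}=0\) by \eqref{eq-divisibility}, and so
\[
0=V_iV_jz=V_jV_iz=q_ic_ic_j\,(v_i\cdot\varphi_j).
\]
This proves (a).

We prove (b) and (c) together. Let \(\eta\) be \(d_l\), \(b_1\), or an element of
\(R\). Correspondingly, let \(M\) be \(M_l\), \(b_1\), or \(1\), and let \(\xi\) be
the derivation of \(R\) in question. Put \(D=\{\eta,-\}\). We have
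\(Dp_\alpha\in\fp\) by type, so \(D\) descends to \(B\). Modulo \(\fp^2\), a
non-zero coefficient of \(p_\beta\) in \(Dp_\alpha\) must have type \((0,0)\). For
\(\beta\neq\alpha\) it would also be divisible by \(w_\beta\), which is impossible.
Hence
\begin{equation}\label{eq-commutator}
[D,V_\alpha]=G_\alpha V_\alpha\quad\text{on }B,
\end{equation}
with \(G_\alpha\in B_0\) of degree \([M]\).

Write \(\equiv\) for congruence modulo \((d_1,\dots,d_m)\), an ideal preserved by
the \(V_\alpha\). Listing monomials again, \(G_\alpha\) is congruent to an
\(R\)-multiple of \(M\), and \(Dy\) is congruent to an \(R\)-multiple of \(My\)
when \(y\) is one of \(c_\alpha,n_{ij},w_j\). Moreover \(Da\equiv M\xi(a)\) for
\(a\in R\), and
\[
Du\equiv M\Big(A^{t}u+\sum_jt_j\psi_j\Big),\qquad
Dz\equiv M\Big(\gamma z+\sum_it_i\,g_i\cdot u+\sum_{i,j}g_{ij}t_it_j\Big).
\]
Here \(A\) is a matrix over \(R\), \(\psi_j,g_i\in R^3\), and
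\(\gamma,g_{ij}\in R\). A coefficient vanishes whenever its monomial is not a
polynomial. In particular \(g_{ij}=0\) for \((i,j)\in T_l\) in case (b), and for
all \((i,j)\) in case (c). Fix such a pair \((i,j)\in I\).

Apply \eqref{eq-commutator} to \(z\). For \(\alpha=j\) we get \(V_jDz=0\), and the
coefficient of \(Mc_jt_i\) gives \(g_i\cdot\varphi_j=0\). For \(\alpha=i\), the
coefficient of \(Mq_ic_iu\) gives
\[
\xi v_i+Av_i-\kappa_ig_i\in Rv_i.
\]
Pairing with \(\varphi_j\) and using (a), we find
\((\xi v_i+Av_i)\cdot\varphi_j=0\).
\end{proof}

\section{Review of von Staudt's Constructions}

We recall how arithmetic is expressed by incidences \cite{mnev}. We give the
details, since we work over local rings and also need derivatives.

Clear denominators in \(\Sigma\), and write each equation as an equality of two
differential polynomials with non-negative integer coefficients. Introduce a
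symbol, which we call a \textbf{register}, for each of \(0\), \(1\), the \(x_l\),
the unknown functions, and all intermediate expressions. Then \(\Sigma\) becomes an
equivalent finite system of equations between registers, of the forms
\begin{equation}\label{eq-registers}
a_4=a_1a_2+a_3,\qquad\qquad da=\sum_la^{(l)}\,dx_l.
\end{equation}
An original equation \(a'=a\) is written as \(a'=a\cdot1+0\). Any tuple \(f\)
assigns a value to every register, and these values satisfy all of
\eqref{eq-registers} except perhaps the original equations.

Use affine coordinates \((X,Y)\) on the projective plane, so that \((a,a')\) stands
for the vector \((a,a',1)\). We build a configuration in the following steps. Each
step introduces new elements of \(P\) and \(L\), and \(I\) consists of exactly the
incidences named.
\begin{enumerate}
\item Take the points \(e_1=(1,0,0)\), \(e_2=(0,1,0)\), \(e_3=(0,0,1)\),
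\(e_4=(1,1,1)\) and the six lines joining them in pairs. These are the line at
infinity and the lines \(X=0\), \(Y=0\), \(X=1\), \(Y=1\), \(X=Y\). Put all twelve
incidences in every \(T_l\).
\item For each register \(a\), take a point \((0,a)\) on \(X=0\), and join it to
\(e_1\) by the line \(Y=a\). Intersect this line with \(X=Y\) and \(X=1\) to get
\((a,a)\) and \((1,a)\). Join these to \(e_2\) and \(e_3\) respectively, to get
\(X=a\) and \(Y=aX\). Intersect the latter with the line at infinity to get
\((1,a,0)\).
\item For the registers \(a=0\) and \(a=1\), require \((0,a)\) to lie on the line
\(Y=0\), respectively \(Y=1\), of step (1). For \(l'\neq l\), put the incidence of
\((0,x_{l'})\) with \(Y=x_{l'}\) in \(T_l\).
\item For each equation \(a_4=a_1a_2+a_3\), join \((0,a_3)\) to \((1,a_1,0)\), and
intersect \(X=a_2\) with \(Y=a_4\). Require this point to lie on this line.
\item For each equation \(da=\sum a^{(l)}dx_l\) and each \(l\), intersect \(X=x_l\)
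with \(Y=a\), and join the resulting point \((x_l,a)\) to \((1,a^{(l)},0)\). Put
the incidence of \((x_l,a)\) with this line in \(T_l\).
\end{enumerate}

Each point and line has an evident coordinate vector \(v_i\) or \(\varphi_j\),
polynomial in the registers and with one entry equal to \(\pm1\). We define
\(\pi_f\) to be the bivector \eqref{eq-model} for these vectors, with the registers
evaluated at \(f\).

From now on, \(R\) denotes the quotient of the ring \(\cO_{m+1}\) of germs in \(s\)
by an ideal of flat germs which is stable under differentiation. This is a local
ring whose elements have Taylor series.

\begin{lemma}\label{staudt}
Suppose that \(v_i,\varphi_j\in R^3\) agree to order \(r\geq1\) with the vectors
attached to \(f\), and that \(v_i\cdot\varphi_j=0\) for \((i,j)\in I\). Then each
register \(a\) has a value \(\hat a\in R\), agreeing to order \(r\) with its value
at \(f\), such that:
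\begin{itemize}
\item[(a)] \(\hat0=0\), \(\hat1=1\), and the algebraic equations in
\eqref{eq-registers} hold;
\item[(b)] a derivation \(\xi\) respecting \(T_l\) satisfies \(\xi\hat x_{l'}=0\)
for \(l'\neq l\), and \(\xi\hat a=\hat a^{(l)}\xi\hat x_l\) for each differential
equation in \eqref{eq-registers};
\item[(c)] a derivation respecting \(I\) kills every \(\hat a\).
\end{itemize}
\end{lemma}

\begin{proof}
The incidences, and the property of respecting a subset of \(I\), are unchanged if
we rescale the vectors by units. They are also unchanged if we apply
\(g\in\mathrm{GL}_3(R)\) to the points and its inverse transpose to the lines.
Using transformations which agree with the identity to order \(r\), we may assume
that the first four points are exactly \(e_1,\dots,e_4\).

In every join or intersection above, the two given vectors are linearly
independent over the residue field, whatever the values of the registers. A
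unimodular vector orthogonal to both is then a unit multiple of their cross
product. So the six lines of step (1) are standard, and the point labelled
\((0,a)\) is a unit multiple of \((0,\hat a,1)\) for a unique \(\hat a\). By
induction, all the other vectors are given up to units by the same formulas in the
\(\hat a\). The incidences required in steps (3) and (4) now give (a).

Suppose that \(\xi\) respects \(T_l\) or \(I\), with matrix \(A\). By step (1), each
of \(e_1,\dots,e_4\) is an eigenvector of \(A\). Hence \(A\) is scalar, and the
condition becomes \(\xi v_i\cdot\varphi_j=0\). For the point \((0,a)\) on \(Y=a\)
this reads \(\xi\hat a=0\). For the tangency of step (5) it reads
\(\xi\hat a=\hat a^{(l)}\xi\hat x_l\).
\end{proof}

\section{Brackets with a Prescribed Jet}

Fix a tuple \(f\) of formal series and an integer \(r\geq1\), and put \(k=r+k_0\).
We first combine the previous two sections.

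\begin{lemma}\label{graded-case}
Let \(\pi\) be a Poisson bivector of weight zero with coefficients in \(R[y]\),
agreeing with \(\pi_f\) to order \(k\). Then all coefficients of \(\pi\) lie in the
ideal \((y)\). If \(R=\cO_{m+1}\), then \(\Sigma\) has a solution of class \(\cO\)
which agrees with \(f\) to order \(r\).
\end{lemma}

\begin{proof}
By the choice of \(k_0\), the coefficient of each monomial in \(y\) agrees with
that of \(\pi_f\) to order \(r\). So Proposition \ref{converse} and Lemma
\ref{staudt} apply. Since \(r\geq1\), the forms \(dh,d\hat x_1,\dots,d\hat x_m\)
are a basis of the one-forms in \(s\). Part (c) of both results gives
\(\{a,\hat x_l\}=0\) for all \(a\in R\). By skew-symmetry, the
\(\partial_s\wedge\partial_s\) components of \(\pi\) vanish. The other coefficients
have positive weight, so they lie in \((y)\).

At the origin we have \(\xi_0=-|b_1|\partial_h\) and \(\xi_l=\partial_l\), so the
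vector fields \(\xi_0,\dots,\xi_m\) form a frame. Evaluating on this frame, we get
\(d\hat a=\sum\hat a^{(l)}d\hat x_l\) for each differential equation in
\eqref{eq-registers}. If \(R=\cO_{m+1}\), restrict to \(h=0\) and take
\(\hat x_1,\dots,\hat x_m\) as coordinates. The \(\hat a\) then solve
\eqref{eq-registers} in the class \(\cO\), and have the required \(r\)-jets.
\end{proof}

Now let \(\pi\) be any Poisson structure of class \(\cO\) which agrees with
\(\pi_f\) to order \(k\). The Hamiltonian vector field \(H=\{h,-\}\) preserves
\(\pi\) and agrees with \(E\) to order \(k\). By the implicit function theorem, the
equations \(H(y)=0\), one for each variable \(y\), define a submanifold
\[
S=\{y=\sigma(s)\},
\]
where \(\sigma\) is of class \(\cO\) and has zero \(k\)-jet. Set
\[
\eps_l=H(x_l)|_S\in\cO_{m+1}.
\]
A formal normalization of \(H\) would lose all information about the class. We will
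instead normalize only in the directions transverse to \(S\). For this we need to
show that \(H\) vanishes on \(S\), that is, that the \(\eps_l\) are zero.

\begin{lemma}\label{flat}
The germs \(\eps_l\) are flat.
\end{lemma}

\begin{proof}
Pass to Taylor series. By the Poincar\'e--Dulac procedure, a formal change of
coordinates which agrees with the identity to order \(k\) gives \(H\) weight zero.
It does not alter the \(k\)-jet of \(\pi\), because \(\pi(0)=0\). Let \(\pi'\) be
the sum of the terms of \(\pi\) of non-zero weight. Then \([H,\pi']=0\), so the
lowest-order part of \(\pi'\) commutes with \(E\). Thus \(\pi'=0\).

By Lemma \ref{graded-case}, all brackets vanish on a formal submanifold of
dimension \(m+1\). Since the equations of \(S\) are brackets, this submanifold is
the formal completion of \(S\). The \(H(x_l)\) are brackets as well, so they vanish
on it.
\end{proof}

Let \(\fa\subseteq\cO_{m+1}\) be the ideal generated by the \(\eps_l\) and all their
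derivatives. It consists of flat germs, so it is zero unless \(\cO\) is the smooth
class. Take \(R=\cO_{m+1}/\fa^2\).

\begin{proposition}\label{normal-form}
There is a Poisson bivector of weight zero with coefficients in \(R[y]\) which
agrees with \(\pi_f\) to order \(k\). Moreover, \(\eps_l\in\fa^2\) for all \(l\).
\end{proposition}

\begin{proof}
Replace \(y\) by \(y-\sigma(s)\), so that \(S=\{y=0\}\). The components of \(H\) now
restrict on \(S\) to elements of \(\fa\). The matrix
\(Q(s)=\partial H(y)/\partial y\) along \(S\) agrees to order \(k-1\) with the
diagonal matrix of weights. By the implicit function theorem, there is a matrix
\(g(s)\) of class \(\cO\), agreeing with the identity to order \(k-1\), such that
\(gQg^{-1}\) is block diagonal with respect to the weights. Replace \(y\) by
\(g(s)y\). Neither change affects the \(k\)-jets of \(\pi\) and \(H\). Let \(H_0\)
be the vector field, linear in \(y\) and killing \(s\), with matrix \(gQg^{-1}\).
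It has weight zero.

Take Taylor expansions in \(y\), and work over \(R[[y]]\). We filter functions and
polyvector fields by giving order \(1\) to \(y\), order \(-1\) to \(\partial_y\),
order \(2\) to the elements of \(\fa\), and order \(0\) to \(\partial_s\) and the
remaining elements of \(R\). The filtration is complete. It is compatible with the
Schouten bracket, because \(\fa\) is stable under differentiation. By construction,
\(H-H_0\) has order at least one.

Consider the polyvector fields of a given rank and a given weight \(\lambda\neq0\)
which are homogeneous of a given degree in \(y\), with \(\partial_y\) counted in
degree \(-1\). They form a free \(R\)-module of finite rank. The operator
\(\ad H_0\) acts on it \(R\)-linearly, and reduces to \(\lambda\) over the residue
field, since \(k\geq2\). It is therefore invertible. By Cayley--Hamilton, its
inverse is a polynomial in \(\ad H_0\) over \(R\). So the inverse preserves the
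filtration, and also the property of having zero \(k\)-jet.

Suppose that the sum \(H'\) of the terms of \(H\) of non-zero weight has order at
least \(n\geq1\). Put \(Z=(\ad H_0)^{-1}H'\). Applying \(\exp(\ad Z)\) raises the
order of \(H'\) to at least \(n+1\), and preserves the \(k\)-jets of \(H\) and
\(\pi\). Iterating, we obtain an automorphism \(\Phi\) of \(R[[y]]\) which gives
\(H\) weight zero, and such that \(\Phi-\mathrm{id}\) raises the order. After this
transformation, the part \(\pi'\) of \(\pi\) of non-zero weight satisfies
\[
[H_0,\pi']=-[H-H_0,\pi'].
\]
Inverting \(\ad H_0\) shows that \(\pi'\) has arbitrarily high order, so \(\pi'=0\).
This proves the first assertion.

Let \(\rho:R[[y]]\to R\) be \(\Phi\) followed by evaluation at \(y=0\). By Lemma
\ref{graded-case}, \(\rho\) kills every bracket for the untransformed structure.
The equations of \(S\) are such brackets and generate \((y)\), so \(\rho\) kills
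\((y)\). Hence \(\rho(\eps_l)=\rho(H(x_l))=0\). On the other hand,
\(\Phi(\eps_l)-\eps_l\) has order at least three, so it lies in \((y)\). Thus
\(\eps_l=\rho(\eps_l)=0\) in \(R\).
\end{proof}

The ideal \(\fa\) is not known to be finitely generated, so Nakayama's lemma does
not apply. The following estimate replaces it.

\begin{lemma}\label{nakayama}
Let \(\eps=(\eps_1,\dots,\eps_m)\) be flat smooth germs, and let \(\fa\) be the
ideal generated by them and their derivatives. If every \(\eps_l\) lies in
\(\fa^2\), then \(\eps=0\).
\end{lemma}

\begin{proof}
For some \(e\geq1\), we have
\(|\eps|\leq C\max_{|\gamma|\leq e}|\partial^\gamma\eps|^2\) on a closed ball around
the origin. Put \(n=4e\). Suppose that \(|\eps|\leq\delta^n\) on a smaller
concentric ball of radius \(\tau\), with \(0<\delta<\min(\tau,1)\). Take a point at
distance at most \(\tau-\delta\) from the origin. The Taylor polynomial of \(\eps\)
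of degree \(n-1\) at this point is \(O(\delta^n)\) on the ball of radius \(\delta\)
around it. Its coefficients therefore satisfy
\(|\partial^\gamma\eps|=O(\delta^{n-|\gamma|})\), with uniform constants. So on the
ball of radius \(\tau-\delta\),
\[
|\eps|\leq C'\delta^{2(n-e)}=C'\delta^{n+2e}\leq(\delta/2)^n,
\]
provided that \(\delta\) is below a fixed threshold.

By flatness, \(|\eps|\leq\delta^n\) on the ball of radius \(3\delta\) for all small
\(\delta\). Applying the previous step with \(\delta,\delta/2,\delta/4,\dots\) shows
that \(\eps\) vanishes on the ball of radius \(\delta\).
\end{proof}

\begin{theorem}\label{universality}
If \(f\) solves \(\Sigma\), then \(\pi_f\) is Poisson. If \(f\) is any tuple of
formal series, \(r\geq1\), and the \((r+k_0)\)-jet of \(\pi_f\) is realizable in
\(\cO\), then \(\Sigma\) has a solution of class \(\cO\) which agrees with \(f\) to
order \(r\).
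\end{theorem}

\begin{proof}
For a solution, all the incidences and tangencies of Section 3 hold, so Proposition
\ref{model-poisson} gives the first statement. For the second, we have \(\fa=0\).
This follows from Lemma \ref{flat} for the three classes of power series, and from
Proposition \ref{normal-form} and Lemma \ref{nakayama} for the smooth class. Thus
\(R=\cO_{m+1}\) in Proposition \ref{normal-form}, and Lemma \ref{graded-case}
produces the solution.
\end{proof}

\section{Obstructed Jets}

It remains to choose \(\Sigma\). Throughout this section we take \(r=1\) and
\(k=k_0+1\). Our first three systems are classical.

\begin{example}\label{example-exp}
The equation \(f'=f\) has the entire solution \(e^x\). This is the only formal
solution with \(f(0)=1\), and it is not algebraic.
\end{example}

\begin{example}\label{example-euler}
Euler's equation \(x^2f'+f=x\) has the unique formal solution
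\(\sum_{n\geq0}(-1)^nn!\,x^{n+1}\), which diverges. It also has the solution
\[
f(x)=\operatorname{Re}\int_0^{e^{i\pi/4}\infty}\frac{xe^{-t}}{1+xt}\,dt
\]
on the real line. This function is smooth because \(|1+xt|\geq1/\sqrt2\) along the
ray of integration. The equation follows from integration by parts.
\end{example}

\begin{example}\label{example-cr}
Put \(\zeta=x_1+ix_2\) and \(F=f_1+if_2\). Let \(\Sigma\) consist of the real and
imaginary parts of
\[
\partial_1F+i\,\partial_2F=0,\qquad \zeta^2\,\partial_1F+F=\zeta.
\]
The real and imaginary parts of Euler's series in \(\zeta\) give a real formal
solution. A smooth solution would be holomorphic by the first equation, and would
then be a convergent solution of Euler's equation. So there is no smooth solution.
\end{example}

\begin{theorem}\label{separation}
The three Poisson structures described in Theorem \ref{intro-separation} exist.
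\end{theorem}

\begin{proof}
Take \(\pi_f\) for the entire solution of Example \ref{example-exp}, the smooth
solution of Example \ref{example-euler}, and the formal solution of Example
\ref{example-cr}. Theorem \ref{universality} gives (a), (b), and (c) respectively.
\end{proof}

\begin{corollary}
The three statements of Theorem \ref{intro-separation} also hold for Lie
algebroids, and for actions of a finite-dimensional solvable Lie algebra by vector
fields.
\end{corollary}

\begin{proof}
The variables \(h,p_\alpha,d_l\) span a solvable Lie algebra under
\eqref{eq-model}. The other coordinates commute with each other, and the remaining
brackets define an action of this Lie algebra on them. So \(\pi_f\) is the
fiberwise linear Poisson structure dual to an action Lie algebroid. An action or a
Lie algebroid of class \(\cO\) with the same \(k\)-jet would realize the \(k\)-jet
of \(\pi_f\) in \(\cO\).
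\end{proof}

Our last two systems follow the method of \cite{adler,denef-lipshitz}. We use the
theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{matiyasevich} in the
following form. There is a polynomial \(W(a,n_1,\dots,n_m)\) with integer
coefficients such that no algorithm decides, given \(a\in\N\), whether \(W(a,-)\)
has a zero in \(\N^m\). Here \(\N\) includes zero.

\begin{theorem}\label{undecidable}
For suitable \(N\) and \(k\), each of the following holds.
\begin{itemize}
\item[(a)] There are bivector fields on \(K^N\) satisfying the Jacobi identity to
arbitrarily high order whose \(k\)-jets are not formally realizable.
\item[(b)] Formal, convergent, and smooth realizability of rational \(k\)-jets on
\(K^N\) are each undecidable.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), consider the system
\[
f_1'=0,\qquad (1-x)(xf_2'-f_1f_2)=1.
\]
Let \(a\) be a positive integer, and put \(f_1=a\) and
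\(f_2=\sum_{n<a}x^n/(n-a)\). This solves the system modulo \(x^a\). Hence \(\pi_f\)
is congruent modulo \(x^a\) to the Poisson bivector \(\widetilde\pi\) in the proof
of Proposition \ref{model-poisson}, and \([\pi_f,\pi_f]\) is divisible by
\(x^{a-1}\). But no formal solution has \(f_1(0)=a\), since the coefficient of
\(x^a\) in \(xf_2'-af_2\) is always zero. By Theorem \ref{universality}, the
\(k\)-jet of \(\pi_f\) is not formally realizable. Neither \(N\) nor \(k\) depends
on \(a\).

For (b), consider the system
\[
\partial_1f_1=\dots=\partial_mf_1=0,\qquad
\prod_l(1-x_l)\cdot W(f_1,x_1\partial_1,\dots,x_m\partial_m)f_2=1,
\]
with the powers of \(f_1\) written to the left of the operators. A formal solution
with \(f_1(0)=a\) exists if and only if \(W(a,-)\) has no zero in \(\N^m\). In that
case it is
\[
f_1=a,\qquad f_2=\sum_{n\in\N^m}\frac{x^n}{W(a,n)},
\]
and it converges because \(|W(a,n)|\geq1\). The \(k\)-jet of \(\pi_f\) depends only
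on the \(k'\)-jet of \(f\), for a fixed \(k'\).

Given \(a\), first test whether \(W(a,n)=0\) for some \(n\) with \(|n|\leq k'\). If
not, truncate the series above at order \(k'\), and compute the rational \(k\)-jet
of \(\pi_f\). By Theorem \ref{universality}, this jet has a convergent realization
if \(W(a,-)\) has no zero in \(\N^m\), and has no formal realization otherwise. An
algorithm for any of the three kinds of realizability would therefore decide
whether \(W(a,-)\) has such a zero.
\end{proof}

\end{document}
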